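\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\def\endpf{\hfill$\blacksquare$\bigskip}
\newcommand{\E}{\mathbb{E}}

\title{Bipartite graphs have unbounded additive chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\em additive coloring} of a graph labels its vertices with positive integers so that adjacent vertices have different neighbor sums, where the neighbor sum of a vertex is the total of the labels on its neighbors. The least $k$ for which the labels $1,\ldots,k$ suffice is denoted by $\eta(G)$. Czerwi\'nski, Grytczuk and \.Zelazny conjectured that $\eta(G)\le\chi(G)$ for every graph $G$. Our main result disproves this conjecture: for all large $k$ there is a bipartite graph with at most $k^{27}$ vertices and $\eta(G)>k$. The proof uses Fourier estimates for sums determined by coin flips, together with a zero-sum argument. We also show that no finite abelian group supplies additive colorings for all bipartite graphs, and that every graph satisfies the sharp bound $\eta(G)\le\Delta(G)+1$.\\
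{\bf AMS classification codes:} 05C78, 05C15
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges, and $[k]=\{1,\ldots,k\}$. Given a labeling $f$ of the vertices of a graph $G$, put $f(S)=\sum_{v\in S}f(v)$, and call $s(v)=f(N(v))$ the {\em neighbor sum} of $v$. The labeling is an {\em additive coloring} (or a {\em lucky labeling}) if $s(u)\ne s(v)$ for every edge $uv$. The {\em additive chromatic number} $\eta(G)$ is the least $k$ such that $G$ has an additive coloring with labels in $[k]$. This is the vertex analogue of the 1-2-3 problem, which was solved by Keusch \cite{Ke}. The central question about it, known as the Additive Coloring Conjecture, was posed in \cite{CGZ}.

\begin{conj}\label{c1}
Every graph $G$ satisfies $\eta(G)\le\chi(G)$.
\end{conj}

The conjecture holds for trees \cite{CGZ}, for split graphs \cite{Se}, and for line graphs of regular graphs of class one \cite{Go}. Planar graphs satisfy $\eta(G)\le468$ \cite{BBCGMZ}. To the best of our knowledge, it has been open even whether $\eta$ is bounded on bipartite graphs (see \cite{BBCGMZ,Gr}). Our main result is that it is not, and that it can grow as a power of the number of vertices.

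\begin{theorem}\label{t1}
For every sufficiently large $k$ there is a bipartite graph $G$ with at most $k^{27}$ vertices such that $\eta(G)>k$.
\end{theorem}

Thus Conjecture \ref{c1} is false, and no function of $\chi(G)$ bounds $\eta(G)$. We have not tried to optimize the exponent. The closest earlier result we know is due to Dehghan and Mollahajiaghaei \cite{DM}, who proved unboundedness on bipartite graphs when the sums are taken over {\em closed} neighborhoods. There the labels of $u$ and $v$ cancel from the condition on the edge $uv$. In our problem they do not, so every condition added to the graph brings with it labels that can be used to satisfy it.

The proof of Theorem \ref{t1}, given in Sections 2 and 3, uses in one step a Fourier estimate of the kind with which Alon, Kaplan, Lev, Roditty and Yuster \cite{AKLRY} showed that dense graphs are antimagic. They let coin flips decide the labels, and bound the probability that a vertex sum takes a given value by estimating a product of characters, separately near zero and away from it. We let coin flips decide the neighborhoods, and use such an estimate to bound this probability from both sides. This forces two sums to coincide. Random set systems were used to force equal sums by Bollob\'as and Pikhurko \cite{BP} and by Axenovich, Caro and Yuster \cite{ACY}.

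The analytic argument leaves one obstruction, namely that nearly all the relevant labels may have a common divisor. To overcome it we need the version of the problem in which the labels and the sums lie in a finite abelian group. It is shown in \cite{BBCGMZ} that for each $k\ge2$ some $k$-chromatic graph has no additive coloring over any abelian group of order $k$. In Section 4 we show that chromatic number two is enough.

\begin{theorem}\label{t2}
For every $k\ge1$ there is a bipartite graph $H_k$, with at most $4k^3$ vertices in each class, that has no additive coloring over any abelian group of order at most $k$.
\end{theorem}

Since the chromatic number gives no upper bound, it is natural to turn to the maximum degree $\Delta$. The best general bound we are aware of is $\eta(G)\le\Delta^2-\Delta+1$ for $\Delta\ge2$, proved in \cite{AGMZ} for the more general list version. In the last section we obtain the optimal bound for $\eta$.

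\begin{theorem}\label{t3}
Every graph $G$ has an additive coloring in which each vertex $v$ has a label at most $d(v)+1$. In particular $\eta(G)\le\Delta(G)+1$, and equality holds for complete graphs.
\end{theorem}

Bipartite graphs satisfy $\eta(G)\le\lceil\Delta/2\rceil+1$ by \cite{CGZ}. It remains open to determine the correct power of $\Delta$ for them.

\section{Lemmas on random sums}

Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. In the first two lemmas $a_1,\ldots,a_m$ are nonzero integers, and $\xi_1,\ldots,\xi_m$ are independent $0/1$ variables with $\Pr[\xi_j=1]=p_j\in(0,1/2]$. Put
$$
Q=\sum_ja_j\xi_j,\qquad \sigma^2={\rm Var}\,Q=\sum_jp_j(1-p_j)a_j^2,
$$
and let $\varphi(\alpha)=\E\,e(\alpha Q)=\prod_j(1-p_j+p_je(a_j\alpha))$. For every integer $z$,
\begin{equation}\label{e1}
\Pr[Q=z]=\int_{-1/2}^{1/2}\varphi(\alpha)e(-z\alpha)\,d\alpha.
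\end{equation}
Part (ii) of the next lemma is a special case of the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{l21}
(i) For every real $\alpha$,
$$
|\varphi(\alpha)|\le\exp\Big(-8\sum_jp_j(1-p_j)\|a_j\alpha\|^2\Big).
$$
(ii) For every integer $z$, $\Pr[Q=z]\le(\sum_jp_j)^{-1/2}$.
\end{lemma}
{\bf Proof}\,
Since $|\sin\pi x|\ge2\|x\|$, we have
$$
|1-p+pe(x)|^2=1-4p(1-p)\sin^2\pi x\le\exp(-16p(1-p)\|x\|^2),
$$
which gives (i). Put $P=\sum_jp_j$. By (i) and convexity,
$$
|\varphi(\alpha)|\le\exp\Big(-4\sum_jp_j\|a_j\alpha\|^2\Big)\le\sum_j\frac{p_j}{P}\exp(-4P\|a_j\alpha\|^2).
$$
As $a_j$ is a nonzero integer, the integral of $\exp(-4P\|a_j\alpha\|^2)$ over $[-1/2,1/2]$ equals that of $\exp(-4P\alpha^2)$, which is at most $\sqrt{\pi/(4P)}<P^{-1/2}$. Now (ii) follows from (\ref{e1}). \endpf

A lower bound requires an assumption that excludes common divisors. The following local limit estimate, and the way we arrange its hypothesis in Lemma \ref{l23}, are in the spirit of the work of Alon and Freiman \cite{AF} on subset sums.

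\begin{lemma}\label{l22}
There is an absolute constant $K$ with the following property. Let $k$ be a positive integer. Suppose that $|a_j|\le k$ for all $j$, that $\sigma\ge Kk$, and that
\begin{equation}\label{e2}
\sum_{j:\ h\nmid a_j}p_j\ge6h^3\qquad\mbox{for every integer $h$ with $2\le h\le2k$.}
\end{equation}
Then $\Pr[Q=z]\ge1/(5\sigma)$ for every integer $z$ with $|z-\E Q|\le\sigma$.
\end{lemma}
{\bf Proof}\,
We split the integral (\ref{e1}) into two parts.

Suppose first that $\|\alpha\|>1/(2k)$. By Dirichlet's approximation theorem, $\alpha=b/h+\beta$ with $b,h$ coprime, $1\le h\le2k$ and $|\beta|\le1/(2kh)$. Our assumption on $\alpha$ gives $h\ge2$. Note that $|a_j\beta|\le1/(2h)$. If $h\mid a_j$ then $\|a_j\alpha\|=|a_j\beta|$. If $h\nmid a_j$ then
$$
\|a_j\alpha\|\ge\frac1h-|a_j\beta|\ge\frac1{2h}\ge|a_j\beta|.
$$
Hence $\sum_jp_j(1-p_j)\|a_j\alpha\|^2$ is at least $\sigma^2\beta^2$. By (\ref{e2}) it is also at least $\frac12\cdot6h^3/(2h)^2=3h/4$. Averaging these two bounds and applying Lemma \ref{l21}, we get
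$$
|\varphi(\alpha)|\le\exp(-4\sigma^2\beta^2-3h).
$$
There are at most $h$ fractions with denominator $h$ modulo $1$. So this part of the integral has absolute value at most
$$
\sum_{h\ge2}he^{-3h}\cdot\frac{\sqrt\pi}{2\sigma}<\frac{0.01}{\sigma}.
$$

Now consider $|\alpha|\le1/(2k)$. Let $\psi$ be the characteristic function of $(Q-\E Q)/\sigma$, and put $x=(z-\E Q)/\sigma$. After the substitution $y=2\pi\sigma\alpha$, this part of the integral becomes
\begin{equation}\label{e3}
\frac1{2\pi\sigma}\int_{|y|\le\pi\sigma/k}\psi(y)e^{-ixy}\,dy.
\end{equation}
In this range $\|a_j\alpha\|=|a_j\alpha|$, so Lemma \ref{l21} gives $|\psi(y)|\le\exp(-2y^2/\pi^2)$. The independent centered summands of $(Q-\E Q)/\sigma$ are bounded by $k/\sigma$. By Lindeberg's central limit theorem, $\psi(y)\to e^{-y^2/2}$ pointwise along any sequence of instances in which $\sigma/k\to\infty$. Dominated convergence therefore yields an absolute constant $K$ such that $\sigma\ge Kk$ implies
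$$
\int_{-\infty}^{\infty}\left|\psi(y){\bf 1}_{|y|\le\pi\sigma/k}-e^{-y^2/2}\right|dy\le0.01.
$$
Then (\ref{e3}) is within $0.01/\sigma$ of $e^{-x^2/2}/(\sigma\sqrt{2\pi})$, which exceeds $0.24/\sigma$ for $|x|\le1$. Altogether, $\Pr[Q=z]\ge0.22/\sigma$. \endpf

For the rest of this section $k$ is a sufficiently large integer, $R\ge k^5$ is an integer, and $X,Y$ are disjoint sets, each of size
$$
N=288k^3R.
$$
Let $\Theta$ be the set of powers of $2$ in the interval $[1/(36k^4),1/18]$, so that $|\Theta|=O(\log k)$. A {\em type} is a pair $(\theta,\theta')\in\Theta^2$. Each type defines two kinds of random sets. To obtain a {\em $Y$-sample}, choose a real number $\tau$ uniformly in $[1,9]$, and then take each element of $Y$ independently with probability $\tau\theta$. To obtain an {\em $X$-sample}, take each element of $X$ independently with probability $4\theta'$. All these probabilities are at most $1/2$.

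\begin{lemma}\label{l23}
There is an absolute constant $c>0$ with the following property. For every $f:X\cup Y\to[k]$ there are an integer $g\in[k]$, a number $\Lambda\in[R,k^3R]$ and a type, such that a $Y$-sample $S$ and an independent $X$-sample $T$ of this type satisfy:

\noindent
(i) $\Pr[f(S)-f(T)=d]\ge c/\Lambda$ for every multiple $d$ of $g$ with $|d|\le R$;

\noindent
(ii) $\Pr[f(S)=z]\le\sqrt{k/\Lambda}$ and $\Pr[f(T)=z]\le\sqrt{k/\Lambda}$ for every integer $z$.
\end{lemma}
{\bf Proof}\,
Give each $v\in X$ the weight $\omega(v)=1/f(X)$, and each $v\in Y$ the weight $\omega(v)=1/f(Y)$. As $f(X)$ and $f(Y)$ lie between $N$ and $kN$, the total weight is at least $2/k$. Let $W(h)$ be the total weight of the elements whose label is not divisible by $h$. Let $g$ be the largest integer in $[k]$ with $k^3R\,W(g)\le g^3$. It exists, since $W(1)=0$. Put $\Lambda=k^3R/g^3$. Then
\begin{equation}\label{e4}
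\Lambda W(g)\le1,\qquad\mbox{and}\qquad\Lambda W(gh)\ge h^3\quad\mbox{for }2\le h\le2k.
\end{equation}
For $gh\le k$, the second inequality follows from the maximality of $g$. For $gh>k$, no label is divisible by $gh$, and so $\Lambda W(gh)\ge2R/k\ge8k^3\ge h^3$.

Let $\theta$ and $\theta'$ be the powers of $2$ for which $\theta f(Y)$ and $\theta'f(X)$ lie in $[8\Lambda,16\Lambda)$. Both are at least $8R/(kN)=1/(36k^4)$ and at most $16k^3R/N=1/18$, so $(\theta,\theta')$ is a type. Given $\tau$, the expected size of each of $S$ and $T$ is at least $8\Lambda/k$. Thus (ii) follows from Lemma \ref{l21}(ii).

To prove (i), condition on $\tau$, and let $p_v$ be the probability that $v$ belongs to $S\cup T$. Then
\begin{equation}\label{e5}
8\Lambda\omega(v)\le p_v\le144\Lambda\omega(v).
\end{equation}
Let $U$ be the set of elements whose label is divisible by $g$. By (\ref{e4}) and (\ref{e5}) we have $\sum_{v\notin U}p_v\le144$. Since $1-p\ge e^{-2p}$ for $0\le p\le1/2$, the event $S\cup T\subseteq U$ has probability at least $e^{-288}$. Given $\tau$, this event is independent of
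$$
Q_\tau=\frac{f(S\cap U)-f(T\cap U)}{g},
$$
which is a sum of the kind considered in Lemma \ref{l22}, with coefficients $\pm f(v)/g$ for $v\in U$.

We check the hypotheses of that lemma. By (\ref{e4}) and (\ref{e5}), the left side of (\ref{e2}) is at least
$$
8\Lambda\,(W(gh)-W(g))\ge8(h^3-1)\ge6h^3.
$$
Let $\sigma_\tau^2$ be the variance of $Q_\tau$. Since $p(1-p)$ is increasing on $[0,1/2]$ and $\tau\le9$, we have $\sigma_1\le\sigma_\tau\le3\sigma_1$. Moreover,
$$
\sigma_1^2\ge4\Lambda\Big(\frac2k-W(g)\Big)\ge k^4,
\qquad
g^2\sigma_1^2\le k\big(\theta f(Y)+4\theta'f(X)\big)\le80k\Lambda.
$$
As $k$ is large, it follows that $\sigma_\tau\ge Kk$ and $g\sigma_1\le\Lambda$.

It remains to locate the mean. The function
$$
M(\tau)=g\,\E Q_\tau=\tau\theta f(Y\cap U)-4\theta'f(X\cap U)
$$
is affine, with slope at most $16\Lambda$. On $[1,9]$ it differs from $\tau\theta f(Y)-4\theta'f(X)$ by at most $k\sum_{v\notin U}p_v\le144k$. Hence
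$$
M(1)\le16\Lambda-32\Lambda+144k\le-2\Lambda,\qquad M(9)\ge72\Lambda-64\Lambda-144k\ge2\Lambda.
$$
Let $d$ be a multiple of $g$ with $|d|\le R$. The interval $[d-g\sigma_1,d+g\sigma_1]$ lies inside $[-2\Lambda,2\Lambda]$. So the values $\tau\in[1,9]$ with $|M(\tau)-d|\le g\sigma_1$ form an interval of length at least $g\sigma_1/(8\Lambda)$, and the random $\tau$ falls in it with probability at least $g\sigma_1/(64\Lambda)$. For each such $\tau$, Lemma \ref{l22} gives $\Pr[Q_\tau=d/g]\ge1/(15\sigma_1)$. Consequently,
$$
\Pr[f(S)-f(T)=d]\ge\frac{g\sigma_1}{64\Lambda}\cdot\frac{e^{-288}}{15\sigma_1}\ge\frac{e^{-288}}{960\Lambda}.
$$
This proves (i). \endpf

A {\em system} of length $t$ consists of subsets $S_1,\ldots,S_t$ of $Y$ and subsets $T_1,\ldots,T_t$ of $X$. It is {\em complete} for a labeling $f:X\cup Y\to[k]$ if there is a $g\in[k]$ such that every multiple of $g$ in $[-R,R]$ equals $f(S_i)-f(T_j)$ for some $i$ and $j$. In a {\em random system} of a given type, the $S_i$ are $Y$-samples, the $T_j$ are $X$-samples, and all $2t$ sets are independent. In particular, each $S_i$ has its own $\tau$. The important feature of the next lemma is that $t$ may be much smaller than $R$.

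\begin{lemma}\label{l24}
There is an absolute constant $C$ with the following property. If $t\ge Ck^2\sqrt R\log R$, then for every $f:X\cup Y\to[k]$ there is a type such that a random system of this type and of length $t$ is complete for $f$ with probability at least $1/2$.
\end{lemma}
{\bf Proof}\,
Take $g$, $\Lambda$ and the type from Lemma \ref{l23}, and fix a multiple $d$ of $g$ with $|d|\le R$. Put
$$
q=\Pr[f(S_1)-f(T_1)=d]\ge c/\Lambda,\qquad\rho=\sqrt{k/\Lambda}.
$$
Let $m=\lceil C_1k^2\sqrt R\rceil$, where $C_1$ is a large constant, and note that $m\ge C_1\sqrt{k\Lambda}$. Let $Z$ count the pairs $(i,j)\in[m]^2$ with $f(S_i)-f(T_j)=d$. Then $\E Z=m^2q$.

The events associated with $(i,j)$ and $(i',j')$ are independent if $i\ne i'$ and $j\ne j'$. If exactly one coordinate agrees, then by Lemma \ref{l23}(ii) both events occur with probability at most $q\rho$. Hence ${\rm Var}\,Z\le m^2q+2m^3q\rho$, and Chebyshev's inequality gives
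$$
\Pr[Z=0]\le\frac1{m^2q}+\frac{2\rho}{mq}\le\frac1{cC_1^2}+\frac2{cC_1}\le\frac12
$$
for a suitable absolute constant $C_1$.

If $C$ is large enough, then $[t]$ contains $\lceil\log_2(6R)\rceil$ disjoint blocks of $m$ indices, and these give independent trials. So $d$ fails to be represented with probability at most $1/(6R)$. There are at most $3R$ values of $d$, and the lemma follows. \endpf

\section{Proof of Theorem \ref{t1}}

Let $k$ be sufficiently large, and put
$$
t=\lceil k^8\log^3k\rceil,\qquad R=4k^4t,\qquad N=288k^3R.
$$
Then $R\ge k^5$. Also $k^2\sqrt R\log R=O(k^4\sqrt t\log k)=o(t)$, so Lemma \ref{l24} applies. Let $X$ and $Y$ be disjoint sets of $N$ vertices each. Let $H=H_k$ be the graph of Theorem \ref{t2}, whose proof in Section 4 is independent of this section, and let $A$ and $B$ be its vertex classes. We proceed in four phases. The first two construct $G$, and the last two find a bad edge for an arbitrary labeling.

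\medskip
Phase 1: We fix a family of systems that serves all labelings of $X\cup Y$ at once. Put $\ell=\lceil2N\log_2k\rceil+1$. For each type, choose $\ell$ independent random systems of this type and of length $t$. By Lemma \ref{l24}, for a fixed $f:X\cup Y\to[k]$ the probability that none of the chosen systems is complete for $f$ is at most $2^{-\ell}<k^{-2N}$. There are $k^{2N}$ labelings $f$. We may therefore fix a family $\cal F$ of at most $|\Theta|^2\ell$ systems that contains a complete system for each of them.

\medskip
Phase 2: We build $G$. Start with $X\cup Y$ and no edges. For each system $(S_1,\ldots,S_t;T_1,\ldots,T_t)$ in $\cal F$, add a new {\em block} of vertices $(u,i)$, where $u\in V(H)$ and $i\in[t]$, and add the following edges.
\begin{itemize}
\item Join $(a,i)$ to $(b,j)$ for all $i,j\in[t]$ whenever $ab$ is an edge of $H$.
\item For all $a\in A$ and $i\in[t]$, join $(a,i)$ to every vertex of $S_i$.
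\item For all $b\in B$ and $j\in[t]$, join $(b,j)$ to every vertex of $T_j$.
\end{itemize}
Different blocks are disjoint, and there are no edges between them. The graph $G$ is bipartite: one class consists of $X$ and all the vertices $(a,i)$, and the other of $Y$ and all the vertices $(b,j)$. Since $N=O(k^{15}\log^3k)$ and $|\Theta|=O(\log k)$, the number of vertices is at most
$$
2N+|\Theta|^2\ell\cdot8k^3t=O(k^{26}\log^9k),
$$
which is less than $k^{27}$ for large $k$.

\medskip
Phase 3: Let $f:V(G)\to[k]$ be any labeling. Choose a system in $\cal F$ that is complete for the restriction of $f$ to $X\cup Y$, and let $g\in[k]$ be the corresponding modulus. From now on we work in the block of this system. For $u\in V(H)$ put
$$
F(u)=\sum_{i=1}^tf(u,i),\qquad s_H(u)=\sum_{u'\in N_H(u)}F(u').
$$
Each $F(u)$ is at most $kt$, and each degree in $H$ is at most $4k^3$. Hence $0\le s_H(u)\le R$. Reduced modulo $g$, the function $F$ is a labeling of $H$ over $\mathbb Z_g$, which by Theorem \ref{t2} is not an additive coloring. Thus $H$ has an edge $ab$, with $a\in A$ and $b\in B$, such that
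$$
d=s_H(b)-s_H(a)
$$
is divisible by $g$. Note that $|d|\le R$.

\medskip
Phase 4: Since the system is complete, there are $i,j\in[t]$ with $f(S_i)-f(T_j)=d$. The vertices $(a,i)$ and $(b,j)$ are adjacent in $G$, and their neighbor sums satisfy
$$
s(a,i)=s_H(a)+f(S_i)=s_H(b)+f(T_j)=s(b,j).
$$
So $f$ is not an additive coloring. As $f$ was arbitrary, $\eta(G)>k$. \endpf

\section{Proof of Theorem \ref{t2}}

By an {\em interval} we mean a nonempty set of consecutive integers in $[r]$. Given a sequence $x_1,\ldots,x_r$ in an abelian group, call an index $j$ {\em covered} if it belongs to an interval $I$ with $\sum_{i\in I}x_i=0$. We use the following form of the familiar pigeonhole argument on partial sums.

\begin{lemma}\label{l41}
If the group has order at most $k$, then at most $k-1$ indices are not covered.
\end{lemma}
{\bf Proof}\,
Let $P_0=0$ and $P_j=x_1+\cdots+x_j$. If $P_j=P_i$ for some $i<j$, then the interval $\{i+1,\ldots,j\}$ shows that $j$ is covered. Hence $P_0$ and the elements $P_j$ with $j$ not covered are pairwise distinct. \endpf

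{\bf Proof of Theorem \ref{t2}:}\,
Put $r=2k-1$. The graph $H_k$ has a vertex $a(i,I)$ for each $i\in[r]$ and each interval $I$, and a vertex $b(j,J)$ for each $j\in[r]$ and each interval $J$. Join $a(i,I)$ to $b(j,J)$ exactly when
$$
j\in I\quad\mbox{and}\quad i\in J.
$$
This graph is bipartite, and each class has $r^2(r+1)/2\le4k^3$ vertices.

Let $f$ be a labeling of $H_k$ by elements of an abelian group of order at most $k$. Define two $r\times r$ matrices by
$$
x_{ij}=\sum_{J\ni i}f(b(j,J)),\qquad y_{ij}=\sum_{I\ni j}f(a(i,I)).
$$
The neighbor sums are then
$$
s(a(i,I))=\sum_{j\in I}x_{ij},\qquad s(b(j,J))=\sum_{i\in J}y_{ij}.
$$
Apply Lemma \ref{l41} to each row of the first matrix and to each column of the second. There are at most $r(k-1)$ cells $(i,j)$ for which $j$ is not covered in row $i$ of the first matrix. There are at most $r(k-1)$ cells for which $i$ is not covered in column $j$ of the second. Since $2r(k-1)<r^2$, some cell $(i,j)$ is of neither kind. Thus there are intervals $I\ni j$ and $J\ni i$ with
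$$
s(a(i,I))=0=s(b(j,J)).
$$
These two vertices are adjacent, so $f$ is not an additive coloring. \endpf

\section{Proof of Theorem \ref{t3}}

We optimize a quadratic form over a set of binary choices, a device that goes back to Bang's solution of the plank problem \cite{Ba}. For an orientation $D$ of $G$, let $f_D(v)$ be one more than the outdegree of $v$, and let $s_D$ denote the resulting neighbor sums. Put
$$
\Psi(D)=\sum_{uv\in E(G)}f_D(u)f_D(v).
$$

\begin{lemma}\label{l51}
If $D'$ is obtained from $D$ by reversing an arc from $u$ to $v$, then
$$
\Psi(D')-\Psi(D)=s_D(v)-s_D(u)-1.
$$
\end{lemma}
{\bf Proof}\,
The reversal lowers the label of $u$ by one, raises the label of $v$ by one, and changes no other label. Lowering the label of $u$ first decreases the sum defining $\Psi$ by $s_D(u)$. Since $u$ is a neighbor of $v$, the neighbor sum of $v$ is now $s_D(v)-1$. Raising the label of $v$ then increases the sum by this amount. \endpf

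{\bf Proof of Theorem \ref{t3}:}\,
Choose $D$ so that $\Psi(D)$ is minimum. By Lemma \ref{l51}, every arc from $u$ to $v$ satisfies $s_D(v)\ge s_D(u)+1$. Hence $f_D$ is an additive coloring, and $1\le f_D(v)\le d(v)+1$ for all $v$.

In the complete graph $K_n$ we have $s(v)=f(V(K_n))-f(v)$, so an additive coloring needs $n$ distinct labels. Therefore $\eta(K_n)=n=\Delta(K_n)+1$. \endpf

\end{document}
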